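\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,bbm}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{corr}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem*{defn}{Definition}

\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\DM}{\mathbf{DM}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\veff}{\mathrm{veff}}
\newcommand{\KGL}{\mathrm{KGL}}
\newcommand{\kgl}{\mathrm{kgl}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\ul}{\underline}
\newcommand{\pf}[1]{\langle\!\langle #1 \rangle\!\rangle}

\title{On the Conservativity of the Motive Functor beyond Connective Spectra}
\author{Claude}
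\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bachmann proved that over a perfect field of finite virtual $2$-cohomological dimension, a connective and slice-connective motivic spectrum is zero if its motive and its real realisations are. We find the optimal boundedness hypothesis over fields of finite virtual cohomological dimension. For example, it suffices that the cells $\Sigma^{a,b}X_+$ have $a$ bounded below, which implies neither connectivity nor slice-connectivity. For Bachmann's class of spectra we also find the optimal hypothesis on the field. It is a condition on Pfister forms, strictly weaker than his. We never invert the characteristic, and we need perfectness only in characteristic two.
\end{abstract}

\section{Introduction}

In topology, a bounded below spectrum with trivial integral homology is zero. More precisely, the Adams tower of a bounded below spectrum converges, so the spectrum can be rebuilt from its chains by descent. Some bound is needed, since $KU/\ell$ has trivial homology.

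Motivic spheres have two indices, so a motivic spectrum can be bounded below in many different ways. We shall determine which of them lead to analogous theorems, with the motive $ME = H\ZZ \wedge E$ in place of the chains.

The basic result is due to Bachmann \cite[Theorems 16 and 33]{cons}. Let $k$ be a perfect field of finite virtual $2$-cohomological dimension. Let $E \in \SH(k)$ be connective and slice-connective, and assume that $E$ is compact or that the exponential characteristic is invertible on $E$. If the motive and the real motives of $E$ vanish, then $E = 0$.

For compact $E$, Bondarko \cite{bondarko} removed the assumption on the cohomological dimension. Further variants were proved by Totaro \cite{totaro} and by Asok, Bachmann and Hopkins \cite[Proposition 2.3.12]{abh}. For Bachmann's class of spectra and away from the characteristic, convergence of the Adams tower follows from the work of Mantovani \cite{mantovani}, combined with the convergence theorems of Levine \cite{levine-conv}, Bachmann, Elmanto and {\O}stv{\ae}r \cite{beo}, and Bachmann and Hopkins \cite{eta}. All of these results concern connective spectra, and the proof of conservativity starts from the lowest non-zero homotopy module.

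To compare boundedness conditions, we use the following language.

\begin{defn}
A \emph{region} is a non-empty subset $\Omega \subset \ZZ^2$. We write $\SH(k)_\Omega$ for the subcategory of $\SH(k)$ generated under colimits and extensions by the $\Sigma^{a,b}X_+$, with $(a,b) \in \Omega$ and $X$ smooth over $k$. The region is \emph{connective} if $a-b$ is bounded below on $\Omega$. It is \emph{admissible} if, for every $N$, the function $a$ is bounded below on $\{(a,b) \in \Omega : a-b \le N\}$.
\end{defn}

Over a perfect field, the connective and slice-connective spectra are those which lie in $\SH(k)_\Omega$ for a region consisting of one point. A half-plane $\{a - \lambda b \ge N\}$ is admissible if and only if $0 \le \lambda < 1$. The category attached to $\{a \ge 0\}$ is stable under all Tate twists $\Sigma^{0,b}$. So it contains $\bigvee_b S^{0,b}$ and the Bott-inverted Moore spectra, which have no lowest homotopy module.

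Let $\rho = [-1]: \one \to \Gm$. We say that \emph{conservativity holds for $\Omega$} if every $E \in \SH(k)_\Omega$ with $ME = 0$ satisfies $E/\rho = 0$. If $k$ is non-orderable, then $\rho$ is nilpotent and the conclusion just says that $E = 0$. In general, by \cite{ret}, the condition says that the motive and the real realisations together detect zero objects in $\SH(k)_\Omega$.

Throughout, $k$ is a field of characteristic $p \ge 0$, assumed perfect if $p = 2$. For a prime $\ell \ne p$ put $d_\ell(k) = cd_\ell(k(\sqrt{-1}))$, and for $p > 0$ define $d_p(k)$ by $[k:k^p] = p^{d_p(k)}$. All these numbers are finite if $k$ is finitely generated over a prime field, a real closed field or an algebraically closed field.

\begin{thm*}[Conservativity Theorem I; see Theorem \ref{thm:cons-I}]
Suppose that $d_\ell(k) < \infty$ for every prime $\ell$. Then conservativity holds for a region $\Omega$ if and only if $\Omega$ is admissible.
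\end{thm*}

We prove this in a stronger form, for which the hypotheses on $k$ are necessary as well. Let $J$ be the fibre of $\one \to H\ZZ$. We say that \emph{descent holds for $\Omega$} if $\lim_n E/(\ell,\rho) \wedge J^{\wedge n} = 0$ for all $E \in \SH(k)_\Omega$ and all primes $\ell$. In other words, $E/(\ell,\rho)$ is the totalisation of its $H\ZZ$-based Adams resolution.

\begin{thm*}[Descent Theorem; see Theorem \ref{thm:descent}]
Descent holds for $\Omega$ if and only if $\Omega$ is admissible, $d_2(k) < \infty$, and either $\Omega$ is connective or $d_\ell(k) < \infty$ for all $\ell$.
\end{thm*}

Conservativity alone requires less of the field. We say that $k$ has \emph{property (P)} if there is no extension $L/k(\sqrt{-1})$ of finite transcendence degree with a sequence $u_1, u_2, \ldots \in L^\times$ such that all the Pfister forms $\pf{u_1, \dots, u_n}$ are non-zero in the Witt ring $W(L)$.

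\begin{thm*}[Conservativity Theorem II; see Theorem \ref{thm:cons-II}]
Conservativity holds for a connective region $\Omega$ if and only if $\Omega$ is admissible and $k$ has property (P).
\end{thm*}

Fields with $d_2(k) < \infty$ have property (P), and so do some fields with $d_2(k) = \infty$ (Proposition \ref{prop:field}). Thus, already for a region consisting of one point, this is a strict extension of Bachmann's theorems.

Our substitute for the lowest homotopy module is a vanishing range which does not depend on the weight. It can be viewed as a sharpening of the estimates in \cite{levine-conv,beo}.

\begin{thm*}[Vanishing Theorem; see Theorem \ref{thm:vanishing}]
Let $F \in \SH(k)$ be very effective, and $K/k$ finitely generated of transcendence degree $t$. Then $\pi_{a,b}(F/(\ell,\rho))(K) = 0$ for $a < -d_\ell(k) - t$ and all $b$.
\end{thm*}

As applications we obtain a Whitehead theorem which does not presuppose connectivity, an extension of Bachmann's Pic-injectivity theorem to spectra not assumed invertible, and a conservativity theorem over base schemes (Corollaries \ref{corr:whitehead} and \ref{corr:schemes}).

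Two questions remain open. We do not treat imperfect fields of characteristic two. Also, for a non-connective admissible region we do not know the exact class of fields over which conservativity, as opposed to descent, holds. We do show that the hypotheses at odd primes in Conservativity Theorem I cannot be omitted.

The paper is organised as follows. Section \ref{sec:adams} collects standard facts, and Section \ref{sec:inadmissible} shows that admissibility is necessary. Section \ref{sec:connective} treats connective regions. Its result is used in Section \ref{sec:vanishing} to prove the Vanishing Theorem, from which the remaining theorems are deduced in Section \ref{sec:descent}. Appendix \ref{sec:field} constructs a field of infinite cohomological dimension with property (P).

\paragraph{Notations and Conventions}
We treat $\SH(k)$ as an $\infty$-category and omit $\Sigma^\infty$. We put $S^{a,b} = S^{a-b} \wedge \Gm^{\wedge b}$ and $\pi_{a,b}(E)(K) = [S^{a,b}, E_K]$. A spectrum is \emph{connective} if it lies in $\SH(k)_{\ge n}$ for some $n$, with respect to the homotopy $t$-structure. Its homotopy modules are denoted $\ul\pi_i(E)_*$. The category of very effective spectra is $\SH(k)^\veff = \SH(k)_{\{(0,0)\}}$. Smashing with a very effective spectrum preserves each $\SH(k)_\Omega$. We write $E/\rho$ for the cofibre of $E \to \Gm \wedge E$, so that $C_\ell := \one/(\ell,\rho)$ is very effective.

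Motives are $H\ZZ$-modules. They agree with the objects of Voevodsky's $\DM(k)$ if $p = 0$ or if $p$ is inverted \cite{ro,hko}. For a connective spectrum over a perfect field, the vanishing of the motive means the same in both senses, also integrally (Remark 1).

\section{The Adams Tower}
\label{sec:adams}

Nothing in this section is new. We use the following results freely, as well as the Milnor and Bloch--Kato conjectures.

\begin{enumerate}[(A)]
\item If $E \in \SH(k)_{\ge n}$, then $\pi_{a,b}(E)(K) = 0$ for $a - b < n$. Sections of homotopy sheaves inject into their generic stalks \cite{morel}, \cite[Section 2]{hoyois}. The Nisnevich descent spectral sequence therefore gives the following. If $X$ is smooth of pure dimension $t$, and $\pi_{a+s,b}(E)(K) = 0$ for $0 \le s \le t$ and all finitely generated $K/k$ of transcendence degree $t$, then $[\Sigma^{a,b}X_+, E] = 0$.

\item Let $k$ be perfect. An effective spectrum in $\SH(k)_{\ge 0}$ is very effective \cite[Proposition 4]{slices}. The spectrum $H\ZZ$ lies in $\SH(k)_{\ge 0}$, and $\ul\pi_0(H\ZZ) = \ul\pi_0(\one)/\eta$. Hence $\ul\pi_i(ME) = \ul\pi_i(E)/\eta$ for $E \in \SH(k)_{\ge i}$. Moreover $H\ZZ = s_0(\one)$ \cite[Theorem 10.5.1]{coniveau}. It follows that $J \in \Gm \wedge \SH(k)^\veff$. By base change, this last statement holds over every field.

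\item If $p > 0$, then $\SH(-)[1/p]$ is invariant under universal homeomorphisms \cite{ek}. Every smooth variety over $k^{perf}$ has a Frobenius twist defined over $k$. So after inverting $p$, the categories $\SH(k)_\Omega$ and $\SH(k^{perf})_\Omega$ are identified.

\item We have $\eta(2 + \eta\rho) = 0$. If $k$ is non-orderable, then $\rho$ is nilpotent \cite{ret} and $\eta$ is killed by a power of $2$. The map $\one/\rho \to H\ZZ/\rho$ is a rational equivalence \cite[Section 16.2]{cd}.
\end{enumerate}

By the long exact sequence, $x^2$ acts as zero on the homotopy groups of $E/x$, for $x = \ell$, $\eta$ or $\rho$. In particular, if $\ell$ is odd, then $2 + \eta\rho$ is invertible on the homotopy modules of $C_\ell$, and so $\eta$ acts on them as zero.

The next lemma is Bousfield's argument \cite{bousfield}; compare \cite{mantovani}.

\begin{lemm} \label{lemm:bousfield}
Let $G = \one/\eta$, or $G = C_\ell$ with $\ell$ odd. If $E \in \SH(k)$ is connective, then $\lim_n E \wedge G \wedge J^{\wedge n} = 0$.
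\end{lemm}
\begin{proof}
First work over the prime field. A homotopy module $B$ killed by $\eta$ is a module over $\ul\pi_0(H\ZZ)$, hence over $H\ZZ$. So $B \wedge J \to B$ is null. The truncation $G_{<m}$ is an iterated extension of finitely many shifts of such modules, say $r$ of them. Thus $G_{<m} \wedge J^{\wedge r} \to G_{<m}$ is null, and $G \wedge J^{\wedge r} \to G$ lifts to $G_{\ge m}$.

Now pull back to $k$. Every $r$-fold composite in the tower factors through some $E \wedge G_{\ge m} \wedge J^{\wedge n}$. Since $m$ is arbitrary, (A) shows that all the towers $[\Sigma^{a,b}X_+, E \wedge G \wedge J^{\wedge n}]$ are pro-zero.
\end{proof}

\begin{lemm} \label{lemm:fracture}
Suppose that $ME = 0$. Then $\lim_n E \wedge G \wedge J^{\wedge n} \simeq E \wedge G$ for every $G$. If in addition $E \wedge C_\ell = 0$ for all $\ell$, then $E/\rho = 0$. In particular, descent implies conservativity.
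\end{lemm}
\begin{proof}
The map $E \wedge J \to E$ is an equivalence, so the tower is constant. If all $E \wedge C_\ell$ vanish, then $E/\rho$ is rational, and so $E/\rho \simeq ME/\rho = 0$ by (D).
\end{proof}

Finally, we record the bidegrees which occur in Riou's proof of dualisability \cite[Appendix B]{lyz}.

\begin{lemm} \label{lemm:generation}
Let $k$ be perfect and $\ell \ne p$, and work $\ell$-locally. Let $\mathcal{A}_n$ be the closure under extensions and retracts of the spectra $S^i \wedge \Gm^{\wedge c} \wedge Z_+$, where $0 \le i \le c$ and $Z$ is smooth and projective of pure dimension $n - c$. Then $Y_+ \in \mathcal{A}_n$ for every smooth $Y$ of pure dimension $n$.
\end{lemm}
\begin{proof}
We use induction on $n$. Let $U \subset Y$ be dense and open. Stratify the complement by smooth varieties with trivial normal bundles. By purity, $Y/U$ is an iterated extension of spectra $\Sigma^{2c,c}Z_+$, with $c \ge 1$ and $Z$ smooth of dimension $n-c$. By induction, both $Y/U$ and $\Sigma^{-1}Y/U$ lie in $\mathcal{A}_n$. So the claim holds for $Y$ if and only if it holds for $U$.

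If $p = 0$, we conclude by resolution of singularities. If $p > 0$, Gabber's theorem on alterations provides $U$ and a finite étale cover $U' \to U$ of degree prime to $\ell$, with $U'$ dense and open in a smooth projective variety. After shrinking $U$, the transfer exhibits $U_+$ as a retract of $U'_+$ \cite[Appendix B]{lyz}.
\end{proof}

\section{Inadmissible Regions}
\label{sec:inadmissible}

We have two sources of spectra with trivial motive. The first is that $\eta$ vanishes in $H\ZZ$, so $E/\eta = 0$ implies $ME = 0$. The second is that $M(\KGL/\ell) = 0$, because the additive and multiplicative formal groups are not isomorphic over any non-zero $\mathbb{F}_\ell$-algebra. Recall that $\KGL = \kgl[\beta^{-1}]$, where $\kgl$ is a very effective commutative ring spectrum and $\beta \in \pi_{2,1}(\kgl)$.

\begin{prop} \label{prop:inadmissible}
If $\Omega$ is not admissible, then conservativity fails for $\Omega$.
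\end{prop}
\begin{proof}
There are $N$ and $(a_n,b_n) \in \Omega$ with $a_n - b_n \le N$ and $a_n \to -\infty$. After passing to a subsequence, we are in one of two cases.

\emph{Case 1: $b_n \to -\infty$.} The spectra $S^N \wedge \Gm^{\wedge b_n}$ lie in $\SH(k)_\Omega$. Hence so does $E = \Sigma^N\one[\eta^{-1}]$, and $ME = 0$. Over $\bar k$, the element $\rho$ is nilpotent and $E$ is non-zero, since $W(\bar k) \ne 0$. So $E/\rho \ne 0$.

\emph{Case 2: the $b_n$ are non-decreasing, and the $a_n$ are strictly decreasing and of constant parity.} Choose a prime $\ell \ge 5$ different from $p$, and a primitive $\ell$-th root of unity $\zeta$. The field $k' = k(\zeta)$ is non-orderable. So $[\zeta] \in \pi_{-1,-1}(\one_{(\ell)})(k')$ is killed by $\ell$, and is the Bockstein of an element $\tau \in \pi_{0,-1}(\one/\ell)(k')$. The element $\tau\beta$ restricts to a generator of the polynomial ring $K_*(\bar k; \ZZ/\ell)$ \cite[Section VI.1]{weibel}. Hence no monomial in $\tau$ and $\beta$ vanishes in the ring spectrum $\kgl/\ell$.

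Put $j_n = (a_n - a_{n+1})/2 > 0$ and $i_n = j_n + b_{n+1} - b_n > 0$. Multiplication by $\tau^{i_n}\beta^{j_n}$ is a map
\[ \Sigma^{a_n,b_n}\kgl/\ell \to \Sigma^{a_{n+1},b_{n+1}}\kgl/\ell. \]
Let $E' \in \SH(k')_\Omega$ be the colimit. It is non-zero because the unit class survives, so $E'/\rho \ne 0$. Its motive is zero because $\beta$ is nilpotent in $H\ZZ \wedge \kgl/\ell$.

Let $f: \Spec k' \to \Spec k$ be the projection. The functor $f_\sharp \simeq f_*$ is conservative, satisfies the projection formula, and maps $\SH(k')_\Omega$ into $\SH(k)_\Omega$. So $E = f_\sharp E'$ is the desired example.
\end{proof}

\section{Connective Regions and Pfister Forms}
\label{sec:connective}

If $d_2(k) < \infty$, then $k$ has property (P). Indeed, a field $L$ as in the definition has $d_2(L) < \infty$, so its fundamental ideal is nilpotent. For $p \ne 2$ this follows from the Milnor conjecture, and for $p = 2$ from \cite{milnor}.

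We need Bachmann's integral version \cite[Theorem 15]{cons} of a theorem of Levine \cite{levine-gw}. Let $k$ be perfect and $A$ a homotopy module. For each $n$ there is a homotopy submodule $\tilde F_nA \subset A$ with the following description. If $m \le n$, then $(\tilde F_nA)_m = A_m$. If $m > n$, then $(\tilde F_nA)_m(K)$ is generated by the transfers of $K^{MW}_{m-n}(L) \cdot A_n(L)$, for $L/K$ finite. The transfers satisfy the projection formula.

The next proof refines that of \cite[Theorem 16]{cons}. It is modelled on Bass's form of Nakayama's lemma for $T$-nilpotent ideals \cite{bass}.

\begin{prop} \label{prop:nakayama}
Let $k$ be perfect with property (P), let $\Omega$ be admissible, and let $E \in \SH(k)_\Omega \cap \SH(k)_{\ge i}$. Put $A = \ul\pi_i(E)$. If $\ul\pi_i(ME) = 0$, then $A = 2A + \rho A$.
\end{prop}
\begin{proof}
By admissibility, there is $n$ such that $b \ge -n$ for all $(a,b) \in \Omega$ with $a - b \le i$. The module $Q = A/\tilde F_nA$ vanishes in degrees $\le n$. For $(a,b) \in \Omega$, the mapping space from $\Sigma^{a,b}X_+$ to $\Sigma^iQ$ has homotopy groups $H^{i-(a-b)-j}(X, Q_{-b})$, $j \ge 0$. These vanish, since either $a - b > i$ or $Q_{-b} = 0$. Hence the canonical map $E \to \Sigma^iQ$ is null, which means that $A = \tilde F_nA$. Also $A = \eta A$, by (B).

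Both properties pass to $B = A/(2A + \rho A)$. So it suffices to show that $B_{n+1} = 0$. Moreover, every element of $B_{n+1}(L)$ is a sum of elements
\[ tr_{L'/L}(\eta[u]y), \qquad L'/L \text{ finite}, \quad u \in L'^\times, \quad y \in B_{n+1}(L'). \]
The hyperbolic plane is $2 + \eta\rho$, so $GW(L)$ acts on $B_{n+1}(L)$ through $W(L)/2$. In this ring $\eta[u] = \pf{u}$. The projection formula now gives the following statement.
\begin{quote}
If $\phi \in W(L)$ and $x \in B_{n+1}(L)$ satisfy $\phi x \ne 0$, then there are a finite extension $L'/L$, a unit $u \in L'^\times$ and $y \in B_{n+1}(L')$ with $\phi\pf{u}y \ne 0$.
\end{quote}

Suppose that $B_{n+1}(L_0) \ne 0$ for some finitely generated $L_0/k$. Starting from $\phi = 1$, we obtain finite extensions $L_0 \subset L_1 \subset \cdots$ and $u_r \in L_r^\times$, such that $\phi_r = \pf{u_1, \dots, u_r}$ is non-zero in $W(L_r)/2$. The kernel of $W(L_r) \to W(L_r(\sqrt{-1}))$ is $2W(L_r)$, so $\phi_r$ is non-zero over $L_r(\sqrt{-1})$. Since $\phi_r$ divides $\phi_s$ for $s \ge r$, it remains non-zero over $\bigcup_s L_s(\sqrt{-1})$. This contradicts (P).
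\end{proof}

\begin{thm}[Conservativity II] \label{thm:cons-II}
Conservativity holds for a connective region $\Omega$ if and only if $\Omega$ is admissible and $k$ has property (P).
\end{thm}
\begin{proof}
Assume the two conditions, and let $E \in \SH(k)_\Omega$ with $ME = 0$. By Lemmas \ref{lemm:bousfield} and \ref{lemm:fracture}, we have $E \wedge C_\ell = 0$ for odd $\ell$, and it remains to show that $E \wedge C_2 = 0$. By (C) we may assume that $k$ is perfect. Suppose that $E \wedge C_2 \ne 0$, and let $A$ be its lowest non-zero homotopy module. Then $A$ is killed by $4$ and by $\rho^2$, and $A = 2A + \rho A$ by Proposition \ref{prop:nakayama}. Iterating this equality gives $A = 0$, a contradiction.

Conversely, admissibility is necessary by Proposition \ref{prop:inadmissible}. Suppose that (P) fails for a field $L$ of transcendence degree $t$ and elements $u_1, u_2, \ldots \in L^\times$. Then $p \ne 2$. We work $2$-locally, so we may assume that $k$ is perfect, by (C) and Springer's theorem on extensions of odd degree. In the spirit of the example in \cite[Section 2.1]{bondarko}, consider
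\[ T = \colim\left(\one_{(2)} \xrightarrow{\eta[u_1]} \one_{(2)} \xrightarrow{\eta[u_2]} \cdots\right) \in \SH(L). \]
We have $T/\eta = 0$, and $\pi_{0,0}(T)(L) \ne 0$ by the choice of the $u_r$. Let $g: \Spec L \to \Spec k$ and $E = g_*T$. Then $E \ne 0$, $E/\eta = 0$, and $\rho$ is nilpotent on $E$. So $ME = 0$ and $E/\rho \ne 0$.

It remains to show that $E \in \Sigma^{-2t,-t}\SH(k)^\veff$, for then a suitable bigraded suspension of $E$ lies in $\SH(k)_\Omega$. The functor $g_*$ preserves colimits. By continuity, $g_*\one_{(2)}$ is a filtered colimit of duals of spectra $U_+$, with $U$ smooth of dimension $t$. By Lemma \ref{lemm:generation}, it suffices to consider the dual of a generator $S^i \wedge \Gm^{\wedge c} \wedge Z_+$ of $\mathcal{A}_t$. This dual is $S^{-i} \wedge \Gm^{\wedge -c} \wedge Th(-T_Z)$. It lies in $\Sigma^{-2t,-t}\SH(k)^\veff$ because $\dim Z = t - c$ and $i \le c$.
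\end{proof}

\paragraph{Remark 1.}
Let $E$ be connective. By Lemmas \ref{lemm:bousfield} and \ref{lemm:fracture}, $ME = 0$ if and only if $E/\eta = 0$. Over a perfect field the same holds for the motive in $\DM(k)$, as one sees by applying the Hurewicz theorem \cite[Theorem 12]{cons} to $E/\eta$. If both $E/\eta$ and $E/\rho$ vanish, then $2 = -\eta\rho$ is invertible on $E$. The real realisations of $E$ are bounded below, so they are then detected by their homology with coefficients in $\ZZ[1/2]$. In this way Theorem \ref{thm:cons-II} recovers both conservativity theorems of \cite{cons}.

\section{The Vanishing Theorem}
\label{sec:vanishing}

Fix a prime $\ell$ and put $C = C_\ell$. Recall that $d_\ell(L) \le d_\ell(K) + t$ for any field extension $L/K$ of transcendence degree $t$. We begin with motives.

\begin{lemm} \label{lemm:motives}
Let $K$ be any field with $d = d_\ell(K) < \infty$, and let $F \in \SH(K)^\veff$. Then $\pi_{a,b}(MF \wedge C)(K) = 0$ for $a < -d$ and all $b$.
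\end{lemm}
\begin{proof}
The class of spectra $F$ for which the conclusion holds is closed under colimits, extensions and the suspensions $\Sigma^{a,b}$ with $a \ge 0$. So we may take $F = Y_+$, with $Y$ smooth and affine of pure dimension $n$.

\emph{Case 1: $\ell \ne p$.} Let $L/K$ be finitely generated, and write $H^{i,j} = H^i(L, \ZZ/\ell(j))$. There is an exact sequence
\[ H^{-a,-b} \xrightarrow{\rho} H^{1-a,1-b} \to \pi_{a,b}(H\ZZ \wedge C)(L) \to H^{1-a,-b} \xrightarrow{\rho} H^{2-a,1-b}. \]
The map $\rho: H^{i,j} \to H^{i+1,j+1}$ is bijective for $i > d_\ell(L)$ \cite[Section 2.3]{beo}. Hence
\begin{equation} \label{eq:coefficients}
\pi_{a,b}(H\ZZ \wedge C)(L) = 0 \quad \text{for } a < -d_\ell(L).
\end{equation}
By (C) we may assume that $K$ is perfect. By Lemma \ref{lemm:generation} we may then replace $Y$ by a smooth projective variety $Z$. Its motivic homology agrees with its Borel--Moore homology. By the niveau spectral sequence, $\pi_{a,b}(MZ_+ \wedge C)(K)$ has a finite filtration whose graded pieces are subquotients of
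\[ \bigoplus_{z \in Z_{(m)}} \pi_{a-2m,b-m}(H\ZZ \wedge C)(K(z)), \qquad m \ge 0. \]
If $a < -d$, then $a - 2m < -d - m \le -d_\ell(K(z))$. So these groups vanish by \eqref{eq:coefficients}.

\emph{Case 2: $\ell = p$.} Since $\one/\rho$ is very effective, it suffices to treat $\one/p$ in place of $C$. By purity and the Thom isomorphism,
\[ \pi_{a,b}(MY_+/p)(K) \cong H_c^{2n-a}(Y, \ZZ/p(n-b)). \]
Here the cohomology of a singular scheme is the one represented by the pullback of $H\ZZ$. Using the long exact sequence for a compactification of $Y$ and its boundary, we are reduced to the following claim: if $W$ is of finite type over $K$, then $H^i(W, \ZZ/p(j)) = 0$ for $i > 2\dim W + d$.

By Bachmann, Elmanto and Morrow \cite[Theorem 1.1(5) and Section 1.2]{bem}, this group is zero for $j < 0$, and otherwise is $H^{i-j}_{cdh}(W, \Omega^j_{\log})$. In particular it vanishes for $i - j > \dim W$. So it is enough to show that $R\Gamma_{cdh}(W, \Omega^j_{\log}) = 0$ for $j > \dim W + d$.

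By cdh descent and induction on the dimension, we may assume that $W$ is integral, and the complex does not change if we replace $W$ by a modification. It can therefore be computed on the Riemann--Zariski space of $W$, with the Nisnevich topology. The stalks there are subgroups of $\Omega^j_V$, for henselian valuation rings $V$ whose fraction field $L$ is algebraic over $K(W)$. The $V$-module $\Omega^1_V$ is torsion-free \cite[Corollary 6.5.21]{gr}, hence flat. So $\Omega^j_V$ embeds into $\Omega^j_L$, which is zero because $d_p(L) \le \dim W + d < j$.
\end{proof}

To pass from motives to spectra we use the homotopy coniveau tower, as Levine does in \cite{levine-conv}. Let $k$ be infinite and perfect, and $K/k$ finitely generated. Let $\hat\Delta^j_K$ be the semilocalisation of the algebraic $j$-simplex at its vertices. For $G \in \SH(k)$ there is an equivalence of spectra $(s_0G)(K) \simeq |G(\hat\Delta^\bullet_K)|$ \cite{coniveau}. Moreover $\pi_mG(\hat\Delta^j_K)$ injects into $\pi_{m,0}(G)(K(x_1, \dots, x_j))$, by the Bloch--Ogus--Gabber theorem \cite{cthk}. The skeletal filtration thus gives the following.
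\begin{enumerate}[(A)]
\setcounter{enumi}{4}
\item Let $G \in \SH(k)_{\ge 0}$. Suppose that $\pi_{m,0}(G)(K(x_1, \dots, x_j)) = 0$ for the finitely many pairs $m, j \ge 0$ with $m + j \le D$. Then $\pi_{m,0}(s_0G)(K) = 0$ for $m \le D$.
\end{enumerate}

\begin{thm}[Vanishing] \label{thm:vanishing}
Suppose that $d = d_\ell(k) < \infty$. Let $F \in \SH(k)^\veff$, and let $K/k$ be finitely generated of transcendence degree $t$. Then $\pi_{a,b}(F \wedge C)(K) = 0$ for $a < -d-t$ and all $b$.
\end{thm}
\begin{proof}
If $\ell = 2$, we may assume that $k$ is perfect, by (C) and our standing assumption. We may then also assume that $k$ is infinite. Indeed, if $k$ is finite, restriction to an extension of odd degree is injective on the groups in question: its composite with the transfer is multiplication by an element of $GW(k)$ of odd rank, which is a $2$-local unit. So we can pass to an infinite union of such extensions.

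Put $F_n = F \wedge C \wedge J^{\wedge n}$ and $N = \lim_n F_n$. The cofibre of $F_{n+1} \to F_n$ is $MF_n$. By (B) and Lemma \ref{lemm:motives},
\begin{equation} \label{eq:layers}
\pi_{a,b}(MF_n)(K) = 0 \quad \text{for } a < n - d - t.
\end{equation}
By (A) it follows that $[\Sigma^{a,b}U_+, MF_n] = 0$ for $U$ smooth of dimension $t$ and $a < n - d - 2t$. So the tower $[\Sigma^{a,b}U_+, F_n]$ is constant from a stage which depends only on $a$ and $t$. Apply the Milnor sequence, and then pass to the generic point of $U$. We find that, for fixed $a$, $b$ and $K$,
\begin{equation} \label{eq:stable}
\pi_{a,b}(N)(K) \to \pi_{a,b}(F_n)(K) \text{ is bijective for } n \gg 0.
\end{equation}
If $a < -d-t$, then all the maps $\pi_{a,b}(F_{n+1})(K) \to \pi_{a,b}(F_n)(K)$ are surjective, by \eqref{eq:layers}. Hence it suffices to prove that $N = 0$.

For odd $\ell$ this is Lemma \ref{lemm:bousfield}. Let $\ell = 2$. We first show that $N$ is very effective. It lies in $\SH(k)_{\ge 0}$ by \eqref{eq:stable}. Fix $q > 0$, and let $G_n$ be the cofibre of $\Gm^{\wedge q} \wedge N \to \Gm^{\wedge q} \wedge F_n$. Then $G_n \in \SH(k)_{\ge 0}$. Since $F_n$ is effective,
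\[ s_0G_n \simeq \Sigma s_0(\Gm^{\wedge q} \wedge N). \]
Given $K$ and $D$, the spectrum $G_n$ satisfies the hypothesis of (E) for $n \gg 0$, by \eqref{eq:stable}. So all weight zero homotopy sheaves of the effective spectrum $s_0(\Gm^{\wedge q} \wedge N)$ vanish, and this spectrum is zero. Thus all negative slices of $N$ vanish. Since $N = \colim_q f_{-q}N$, we conclude that $N$ is effective. By (B) it is very effective.

Lemma \ref{lemm:bousfield} gives $N/\eta = 0$, so $MN = 0$. Since $k$ has property (P), Theorem \ref{thm:cons-II} shows that $\rho$ is invertible on $N$. But $\rho^2$ acts as zero on the homotopy groups of $N$, by \eqref{eq:stable}. Hence $N = 0$.
\end{proof}

\section{Descent and Conservativity}
\label{sec:descent}

We say that a class in $\pi_{a,b}(E)(k)$ has \emph{filtration $\ge n$} if it lifts to $E \wedge J^{\wedge n}$. The following lemma will show that our hypotheses on $k$ are necessary.

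\begin{lemm} \label{lemm:unbounded}
Fix $\ell$ and $(a,b)$. Suppose that for each $n$ we are given $F_n \in \SH(k)_\Omega$, a finite separable extension $L_n/k(\sqrt{-1})$, and a non-zero class $x_n \in \pi_{a,b}(F_n/\ell)(L_n)$ of filtration $\ge n$. Then descent fails for $\Omega$.
\end{lemm}
\begin{proof}
Put $E_n = F_n \wedge (\Spec L_n)_+$ and $E = \bigvee_n E_n \in \SH(k)_\Omega$. By duality for finite étale schemes, we may regard $x_n$ as a class of filtration $\ge n$ in $\pi_{a,b}(E_n/\ell)(k)$.

Suppose that descent holds. A power of $\rho$ vanishes over $k(\sqrt{-1})$, and hence on $E$. So $E/\ell$ lies in the thick subcategory generated by the twists of $E \wedge C_\ell$, and $\lim_r E/\ell \wedge J^{\wedge r} = 0$. Put $A_r = \pi_{a,b}(E/\ell \wedge J^{\wedge r})(k)$, with transition maps $\sigma$. Then $1 - \sigma$ is bijective on $\prod_r A_r$. The same holds for each summand $E_n$ in place of $E$.

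Lift $x_n$ to a class $\tilde x_n$ in the $E_n$-summand of $A_n$, and solve the equations $y_r - \sigma y_{r+1} = \tilde x_r$. By uniqueness of the solution for $E_n$, the $E_n$-component of $y_0$ is $x_n$. So $y_0$ has infinitely many non-zero components, which is impossible because $S^{a,b}$ is compact.
\end{proof}

We also need the following fact. Let $\ell$ be odd, and let $L$ be a field which contains the $\ell$-th roots of unity or has characteristic $\ell$. Then the natural map
\begin{equation} \label{eq:milnor-quillen}
K^M_q(L)/\ell \to K_q(L; \ZZ/\ell) = \pi_{0,0}(\Gm^{\wedge q} \wedge \KGL/\ell)(L)
\end{equation}
is injective, because the motivic spectral sequence \cite[Section VI.4]{weibel} degenerates. Indeed, in the first case its initial page is generated over $K^M_*(L)$ by the powers of the Bott class, which are permanent cycles. In the second case the initial page is just $K^M_*(L)/\ell$, by Geisser and Levine \cite{gl}.

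\begin{thm}[Descent] \label{thm:descent}
Descent holds for $\Omega$ if and only if the following three conditions are satisfied.
\begin{enumerate}[(i)]
\item The region $\Omega$ is admissible.
\item We have $d_2(k) < \infty$.
\item Either $\Omega$ is connective, or $d_\ell(k) < \infty$ for every odd prime $\ell$.
\end{enumerate}
\end{thm}
\begin{proof}
Assume (i)--(iii), and let $E \in \SH(k)_\Omega$. If $\Omega$ is connective and $\ell$ is odd, then Lemma \ref{lemm:bousfield} applies. In all other cases $d = d_\ell(k)$ is finite. Fix $t \ge 0$ and $(a_0,b_0) \in \ZZ^2$. We claim that for $n \gg 0$,
\begin{equation} \label{eq:tower}
[\Sigma^{a',b_0}X_+, E \wedge C_\ell \wedge J^{\wedge n}] = 0 \quad \text{for all } a' \le a_0 \text{ and all smooth } X \text{ of dimension } t.
\end{equation}
This implies that the limit of the tower is zero.

For fixed $n$, the class of $E$ satisfying \eqref{eq:tower} is closed under colimits and extensions. So it suffices to find a bound on $n$ which works for all generators $E = \Sigma^{a,b}Y_+$ at once. By (A), condition \eqref{eq:tower} holds for such a generator if
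\[ a - b > a_0 - b_0 + t. \]
By Theorem \ref{thm:vanishing}, (A) and (B), it also holds if
\[ a + n > a_0 + d + 2t. \]
Admissibility says that $a$ is bounded below on the part of $\Omega$ where the first inequality fails. On that part the second inequality holds for all large $n$. This proves the claim.

Conversely, assume descent. Then (i) follows from Lemma \ref{lemm:fracture} and Proposition \ref{prop:inadmissible}.

Suppose that (ii) fails. Then $p \ne 2$. For each $n$ there is a finite separable $L_n/k(\sqrt{-1})$ with $H^n_{\acute{e}t}(L_n, \ZZ/2) \ne 0$. This group is generated by symbols, so there is a non-zero form $\pf{u_1, \dots, u_n} \in W(L_n)$. Consider
\[ x_n = \eta^n[u_1] \cdots [u_n] \in \pi_{0,0}(\one/2)(L_n) = GW(L_n)/2. \]
It is non-zero, since $GW(L_n)/2$ surjects onto $W(L_n)$. It has filtration $\ge n$, since $\eta$ lifts to $J$. This contradicts Lemma \ref{lemm:unbounded}, applied with $F_n = S^{a,b}$ for some $(a,b) \in \Omega$.

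Suppose that (iii) fails. Then $\Omega$ is not connective, and $d_\ell(k) = \infty$ for some odd $\ell$. Fix $n$. Since $M(\KGL/\ell) = 0$, the unit class of $\KGL/\ell$ has filtration $\ge n$. Write $\KGL$ as a filtered colimit of compact spectra. We find a map $F \to \KGL$ with $F$ compact, and a class $y \in \pi_{0,0}(F/\ell)(k)$ of filtration $\ge n$ which maps to the unit class.

Like every compact spectrum, $F$ lies in $\Sigma^{-2r,-r}\SH(k)^\veff$ for some $r$. Choose $(a,b) \in \Omega$ with $a - b \le -r$, and a positive integer $q \ge b + r$. Then $F_n := \Gm^{\wedge q} \wedge F$ lies in $\SH(k)_\Omega$. Since $d_\ell(k) = \infty$, there is a finite separable $L_n/k(\sqrt{-1})$, containing the $\ell$-th roots of unity if $\ell \ne p$, with a non-zero symbol $\{u_1, \dots, u_q\} \in K^M_q(L_n)/\ell$. (If $\ell = p$, take the $u_i$ to be $p$-independent.) The class
\[ x_n = [u_1] \cdots [u_q]\,y \in \pi_{0,0}(F_n/\ell)(L_n) \]
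has filtration $\ge n$, and it is non-zero because \eqref{eq:milnor-quillen} is injective. This again contradicts Lemma \ref{lemm:unbounded}.
\end{proof}

\begin{thm}[Conservativity I] \label{thm:cons-I}
Suppose that $d_\ell(k) < \infty$ for every prime $\ell$. Then conservativity holds for $\Omega$ if and only if $\Omega$ is admissible.
\end{thm}
\begin{proof}
Admissibility is sufficient by Theorem \ref{thm:descent} and Lemma \ref{lemm:fracture}. It is necessary by Proposition \ref{prop:inadmissible}.
\end{proof}

\paragraph{Remark 2.}
The hypothesis at an odd prime $\ell$ cannot be omitted. Let $k$ be the field of Hahn series over $\mathbb{C}$ with value group $\bigoplus_{\mathbb{N}} \ZZ_{(\ell)}$. Its absolute Galois group is $\ZZ_\ell^{\mathbb{N}}$, so its cohomological dimension at every other prime is zero. Let $u_1, u_2, \dots$ be the monomials corresponding to the standard basis. Then $\{u_1, \dots, u_q\}$ is non-zero modulo $\ell$ for every $q$. Put
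\[ T = \colim\left(\one \xrightarrow{[u_1]} \Gm \xrightarrow{[u_2]} \Gm^{\wedge 2} \to \cdots\right), \qquad E = T \wedge \KGL/\ell. \]
Then $ME = 0$, and $E \ne 0$ because \eqref{eq:milnor-quillen} is injective. The spectrum $T$ lies in $\Gm^{\wedge q} \wedge \SH(k)^\veff$ for every $q$. Writing $\KGL/\ell$ as a filtered colimit of compact spectra, we see as above that $E \in \SH(k)_\Omega$ for every non-connective region $\Omega$.

\medskip

The connectivity statement in \cite[Theorem 16]{cons} and the Pic-injectivity theorem \cite[Theorem 18]{cons} have the following counterparts.

\begin{corr} \label{corr:whitehead}
Let $k$ be perfect and non-orderable, assume (i)--(iii) of Theorem \ref{thm:descent}, and let $E \in \SH(k)_\Omega$.
\begin{enumerate}[(1)]
\item If $ME \in \SH(k)_{\ge m}$, then $E \in \SH(k)_{\ge m}$.
\item If $ME \simeq H\ZZ$ as $H\ZZ$-modules, then $E \simeq \one$.
\end{enumerate}
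\end{corr}
\begin{proof}
(1) We first show that $E$ is connective. For this we may assume that $\Omega$ is not connective, so that \eqref{eq:tower} holds for every $\ell$. The cofibre of $E \wedge C_\ell \wedge J^{\wedge n} \to E \wedge C_\ell$ is an iterated extension of spectra $ME \wedge C_\ell \wedge J^{\wedge r}$, so it lies in $\SH(k)_{\ge m}$. By \eqref{eq:tower}, so does $E \wedge C_\ell$. Hence $\ul\pi_i(E/\rho)$ is torsion-free for $i < m-1$. It is also torsion, by (D), and therefore zero. Since $\rho$ is nilpotent, $E$ is connective.

Suppose that the lowest non-zero homotopy module $A$ of $E$ is in degree $< m$. Then $A = \eta A$ by (B), and $A = 2A + \rho A$ by Proposition \ref{prop:nakayama}. By (D), the first equality implies that $2$ and $\rho$ act nilpotently on $A$. The second then gives $A = 0$, a contradiction.

(2) By (1), we have $E \in \SH(k)_{\ge 0}$. By (B), a generator of $\pi_{0,0}(ME)(k) \cong \ZZ$ lifts to a map $\one \to E$. Its cofibre has trivial motive, and belongs to the category attached to the region $\Omega \cup \{(0,0)\}$. This region still satisfies (i)--(iii), so the cofibre is zero.
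\end{proof}

For a scheme $S$, define $\SH(S)_\Omega$ using smooth $S$-schemes, and let $H\ZZ$ be Spitzweck's motivic cohomology spectrum.

\begin{corr} \label{corr:schemes}
Let $S$ be of finite type over $\ZZ[1/2]$, or the spectrum of the ring of integers of a number field. Let $\Omega$ be admissible and $E \in \SH(S)_\Omega$. If $H\ZZ \wedge E = 0$, then $E/\rho = 0$.
\end{corr}
\begin{proof}
The pullbacks to the residue fields preserve $H\ZZ$ and $\SH(-)_\Omega$, and they are jointly conservative \cite[Proposition B.3]{norms}. Theorem \ref{thm:cons-I} applies to each residue field.
\end{proof}

\appendix
\section{A Field of Infinite Cohomological Dimension}
\label{sec:field}

Write $G_F$ for the absolute Galois group of a field $F$, and $*$ for the free profinite product. Finite free products of absolute Galois groups are known to be absolute Galois groups; see for example \cite{koenigsmann}. We need a relative form of a special case, which follows from the usual construction.

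\begin{lemm} \label{lemm:free-product}
Let $F$ be a field containing $\bar\QQ$, and let $\Gamma = \ZZ_2^n$. There is an extension $F'/F$ with $G_{F'} \cong G_F * \Gamma$, such that $G_{F'} \to G_F$ is the identity on $G_F$ and trivial on $\Gamma$.
\end{lemm}
\begin{proof}
Put $P = G_F * \Gamma$. Let $N = \bar F(x_\alpha)$, where $\alpha$ runs through the disjoint union of the finite quotients of $P$. Let $P$ act on $\bar F$ through the projection to $G_F$, and on the variables by translation. Then $N/N^P$ is Galois with group $P$. It suffices to split $G_{N^P} \to P$, for then we can take $F'$ to be the fixed field of a section. By the universal property of $P$, it is enough to extend the action of each free factor continuously to an algebraic closure of $N$.

The $\bar F$-span of the $x_\alpha$ has a basis $y_\alpha$ of $G_F$-invariants, by Hilbert's Theorem 90. It also has a basis $y_\alpha$ of eigenvectors for $\Gamma$, with characters $\chi_\alpha$. In either case, embed $N = \bar F(y_\alpha)$ into the field of Hahn series in the $y_\alpha$ over $\bar F$, with value group $V = \bigoplus_\alpha \QQ$ ordered in any way. This field is algebraically closed.

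In the first case, let $G_F$ act on the coefficients. In the second case, extend $\alpha \mapsto \chi_\alpha$ to a homomorphism $v \mapsto \chi_v$ on $V$, using that the character group of $\Gamma$ is divisible. Then put $\gamma y^v = \chi_v(\gamma)y^v$. In both cases the stabiliser of a series is closed. If the series is algebraic over $N$, then its orbit is finite, so the stabiliser is open. This gives the required extensions.
\end{proof}

\begin{prop} \label{prop:field}
There is a field $k \supset \bar\QQ$ with $cd_2(k) = \infty$ which has property (P).
\end{prop}
\begin{proof}
Lemma \ref{lemm:free-product} gives fields $\bar\QQ = k_0 \subset k_1 \subset \cdots$ with absolute Galois groups $G_m = \ZZ_2 * \ZZ_2^2 * \cdots * \ZZ_2^m$. Let $k$ be their union, so that $G_k = \lim_m G_m$. For each $m$ we have $G_k = G_m * G^m$, where
\[ G^m = \lim_n \ZZ_2^{m+1} * \cdots * \ZZ_2^n. \]
In particular $G_k$ contains $\ZZ_2^m$ for all $m$, so $cd_2(k) = \infty$. The $G^m$ form a decreasing sequence with trivial intersection. So their fixed fields $k^{(m)}$ have union $\bar k$.

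In degrees $\ge 2$, the cohomology of a free product with torsion coefficients is the sum of the cohomologies of the factors \cite[Section IV.1]{nsw}. Hence $H^j(G_k, B) \to H^j(G^m, B)$ is bijective for $j > m \ge 1$ and every discrete $\mathbb{F}_2[G_k]$-module $B$.

Let $L/k$ have transcendence degree $t$. The complex of $G_k$-modules $R\Gamma_{\acute{e}t}(L \otimes_k \bar k, \ZZ/2)$ has cohomology only in degrees $0, \dots, t$. It follows that
\[ H^j_{\acute{e}t}(L, \ZZ/2) \to H^j_{\acute{e}t}(L \otimes_k k^{(m)}, \ZZ/2) \]
is injective for $j > m + t + 1$.

Now let $u_1, u_2, \ldots \in L^\times$. The symbol $(u_1, \dots, u_{t+1})$ vanishes over $L \otimes_k \bar k$, and hence over $L \otimes_k k^{(m)}$ for some $m \ge 1$. So $(u_1, \dots, u_j)$ vanishes over $L$ for $j > m + t + 1$. By the Milnor conjecture, $\pf{u_1, \dots, u_j}$ is then hyperbolic.
\end{proof}

\begin{thebibliography}{99}

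\bibitem{abh} A. Asok, T. Bachmann and M. J. Hopkins. On $\mathbb{P}^1$-stabilization in unstable motivic homotopy theory. arXiv:2306.04631.

\bibitem{slices} T. Bachmann. The generalized slices of Hermitian K-theory. \emph{J. Topol.} 10 (2017).

\bibitem{ret} T. Bachmann. Motivic and real étale stable homotopy theory. \emph{Compos. Math.} 154 (2018).

\bibitem{cons} T. Bachmann. On the conservativity of the functor assigning to a motivic spectrum its motive. \emph{Duke Math. J.} 167 (2018). arXiv:1506.07375.

\bibitem{bem} T. Bachmann, E. Elmanto and M. Morrow. $\mathbb{A}^1$-invariant motivic cohomology of schemes. arXiv:2508.09915.

\bibitem{beo} T. Bachmann, E. Elmanto and P. A. {\O}stv{\ae}r. On étale motivic spectra and Voevodsky's convergence conjecture. arXiv:2003.04006.

\bibitem{eta} T. Bachmann and M. J. Hopkins. $\eta$-periodic motivic stable homotopy theory over fields. arXiv:2005.06778.

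\bibitem{norms} T. Bachmann and M. Hoyois. Norms in motivic homotopy theory. \emph{Astérisque} 425 (2021).

\bibitem{bass} H. Bass. Finitistic dimension and a homological generalization of semi-primary rings. \emph{Trans. Amer. Math. Soc.} 95 (1960).

\bibitem{bondarko} M. V. Bondarko. On infinite effectivity of motivic spectra and the vanishing of their motives. arXiv:1602.04477.

\bibitem{bousfield} A. K. Bousfield. The localization of spectra with respect to homology. \emph{Topology} 18 (1979).

\bibitem{cd} D.-C. Cisinski and F. Déglise. \emph{Triangulated Categories of Mixed Motives}. Springer, 2019.

\bibitem{cthk} J.-L. Colliot-Thélène, R. Hoobler and B. Kahn. The Bloch--Ogus--Gabber theorem. \emph{Fields Inst. Commun.} 16 (1997).

\bibitem{ek} E. Elmanto and A. A. Khan. Perfection in motivic homotopy theory. \emph{Proc. Lond. Math. Soc.} 120 (2020).

\bibitem{gr} O. Gabber and L. Ramero. \emph{Almost Ring Theory}. Lecture Notes in Math. 1800, Springer, 2003.

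\bibitem{gl} T. Geisser and M. Levine. The K-theory of fields in characteristic $p$. \emph{Invent. Math.} 139 (2000).

\bibitem{hoyois} M. Hoyois. From algebraic cobordism to motivic cohomology. \emph{J. reine angew. Math.} 702 (2015).

\bibitem{hko} M. Hoyois, S. Kelly and P. A. {\O}stv{\ae}r. The motivic Steenrod algebra in positive characteristic. \emph{J. Eur. Math. Soc.} 19 (2017).

\bibitem{koenigsmann} J. Koenigsmann. Relatively projective groups as absolute Galois groups. \emph{Israel J. Math.} 127 (2002).

\bibitem{coniveau} M. Levine. The homotopy coniveau tower. \emph{J. Topol.} 1 (2008).

\bibitem{levine-gw} M. Levine. The slice filtration and Grothendieck--Witt groups. \emph{Pure Appl. Math. Q.} 7 (2011).

\bibitem{levine-conv} M. Levine. Convergence of Voevodsky's slice tower. \emph{Doc. Math.} 18 (2013).

\bibitem{lyz} M. Levine, Y. Yang and G. Zhao, with an appendix by J. Riou. Algebraic elliptic cohomology theory and flops I. \emph{Math. Ann.} 375 (2019).

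\bibitem{mantovani} L. Mantovani. Localizations and completions in motivic homotopy theory. arXiv:1810.04134.

\bibitem{milnor} J. Milnor. Symmetric inner products in characteristic 2. In \emph{Prospects in Mathematics}, Ann. of Math. Studies 70, 1971.

\bibitem{morel} F. Morel. The stable $\mathbb{A}^1$-connectivity theorems. \emph{K-Theory} 35 (2005).

\bibitem{nsw} J. Neukirch, A. Schmidt and K. Wingberg. \emph{Cohomology of Number Fields}. Second edition, Springer, 2008.

\bibitem{ro} O. Röndigs and P. A. {\O}stv{\ae}r. Modules over motivic cohomology. \emph{Adv. Math.} 219 (2008).

\bibitem{totaro} B. Totaro. Torus actions, Morse homology, and the Hilbert scheme of points on affine space. arXiv:2009.07381.

\bibitem{weibel} C. Weibel. \emph{The K-book}. Graduate Studies in Math. 145, Amer. Math. Soc., 2013.

\end{thebibliography}

\end{document}
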